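\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Fuk}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}

\title{Multicurves on surfaces and associative algebras of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lekili proved that every associative algebra of dimension at most $4$ over an algebraically closed field, with one exception, is the general member of a flat family of (degree 0) endomorphism algebras of an immersed circle with a bounding cochain in a relative Fukaya category of a surface. We give a short proof. The algebras are first realized by curves that may have several components but carry no bounding cochain. The components are then joined into one circle. A bounding cochain at the new nodes undoes the joining, and flatness follows by comparing dimensions. Neither the higher products of the circle nor any signs have to be computed.
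\end{abstract}

How much of the $A_\infty$-structure of an immersed curve $L$ must one know in order to find the degree 0 endomorphism algebra $\End(L,\bb)$ determined by a bounding cochain $\bb$?

This question arises from the following theorem of Lekili \cite[Theorem 1]{Lekili}. Let $k$ be an algebraically closed field. All algebras are unital and associative, and we write
\[ A_\bullet = k[x_1,\ldots,x_{r-1}]/(x_1,\ldots,x_{r-1})^2, \qquad J = k\{x,y\}/(x^2+yx,\,y^2,\,xy+yx), \]
where $k\{\ldots\}$ denotes a free algebra. The relative Fukaya category $\Fuk(\Sigma,D)$ has a parameter $s_p$ for each $p\in D$.

\begin{thm}\label{main}
Let $A\not\simeq J$ be a $k$-algebra of dimension $r\leq 4$. There are a graded surface $\Sigma$, a finite set $D\subset\Sigma$, an immersion $\gamma:S^1\to L\subset\Sigma\setminus D$ with $r-1$ nodes, and a bounding cochain $\bb$ defined over $k[t]$, with the following property. For a suitable choice of the $s_p\in t\,k[t]$, the object $(L,\bb)$ of $\Fuk(\Sigma,D)$ has $\mm_1^{\bb}=0$, so that $\End(L,\bb)$ is a flat family of $r$-dimensional algebras over $k[t]$. The fiber at $t=0$ is $A_\bullet$. Every other fiber is isomorphic to $A$, and is the endomorphism algebra of an object of $\Fuk(\Sigma)$.
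\end{thm}

The proof in \cite{Lekili} goes through the curves with at most three nodes. It tabulates their $A_\infty$-products with signs, solves the equations $\mm_1^\bb=0$, and identifies the fibers of the resulting families. This gives much information beyond the theorem. If only the theorem is wanted, two steps suffice:

(i) Realize $A$ by a curve $X$ with $\bb=0$, allowing $X$ to be disconnected. Idempotents now come from the components, and the rest of the algebra can be read off from four pictures.

(ii) Join the components of $X$ into one circle $L$, and put a bounding cochain at the new nodes. For $t\neq0$ we show that $X$ is a retract of $(L,\bb)$. Hence $A$ embeds in $\End(L,\bb)$, which is the kernel of $\mm_1^\bb$ on a space of dimension $r$. This forces both $\mm_1^\bb=0$ and $\End(L,\bb)\simeq A$.

The principle behind (ii), that a bounding cochain at a node acts like a surgery, is well known. See \cite{FOOO} and \cite{PW}, and for surfaces the cones of \cite{Abouzaid} and the train tracks of \cite{HRW}, \cite{Hanselman}. We prove what we need directly, by the thin strip argument familiar from proofs of isotopy invariance. The connected curves in (i) already appear in \cite{Lekili}, where they serve for the same local algebras, and the trefoil was studied earlier in \cite{Seidel}. Algebras with radical square zero are treated in \cite[Proposition 6]{Lekili} by means of triple products. No result of \cite{Lekili} is used below.

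\section{Associative algebras of low rank}

We need only a coarse form of Gabriel's classification \cite{Gabriel}, and we include the proof. For $q\in k$, let $A_q=k\{x,y\}/(x^2,y^2,xy-qyx)$.

\begin{prop}\label{list}
A $k$-algebra $A\not\simeq J$ of dimension at most $4$ is isomorphic to one of the following:
\begin{enumerate}[(1), nosep]
\item $kQ/Q_{\geq2}$, the path algebra of a quiver modulo the paths of length two;
\item $M_2(k)$;
\item $k[x]/(x^3)$, \ $k[x]/(x^4)$, \ $k\times k[x]/(x^3)$, \ or \ $k[x,y]/(x^3,xy,y^2)$;
\item $A_q$ for some $q\in k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the radical. Unless $A\simeq M_2(k)$, we have $A/N\simeq k^n$, and if $N^2=0$ we are in case (1). Suppose that $N^2\neq0$. Then $\dim N\geq2$, so $n\leq2$.

If $\dim N/N^2=1$, lift the idempotents of $k^n$ to $e_i\in A$ and choose $x\in e_iNe_j$ outside $N^2$. The powers of $x$ span $N$, so $x^2\neq0$ and $i=j$. This gives one of the first three algebras in (3).

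Otherwise $n=1$, $\dim N/N^2=2$, $\dim N^2=1$ and $N^3=0$. Consider the quadratic form $v\mapsto v^2$ on $N/N^2$. If it has two independent zeros $x,y$, name them so that $yx\neq0$, and then $A\simeq A_q$. If not, it is the square of a non-zero linear form, so there is a basis with $x^2\neq0$ and $y^2=xy+yx=0$. When $yx=0$, this is the last algebra in (3). When $yx\neq0$, rescaling $y$ gives $yx=-x^2$, that is, $A\simeq J$.
\end{proof}

\section{Immersed curves}

Let $\Sigma$ be a compact oriented surface without closed components, equipped with a line field and an area form $d\lambda$. Let $D$ be a finite set of interior points. Our curves lie in $\Sigma\setminus D$. They are closed, possibly disconnected, immersed with transverse double points, graded, and exact for $\lambda$, and they carry rank one local systems.\footnote{Exactness on $\Sigma$ makes the polygon counts polynomial in the $s_p$. The counts themselves do not depend on the form. Below, $\Sigma\setminus D$ retracts onto $L$, so $L$ is also exact for a Liouville form on $\Sigma\setminus D$.} A node gives two morphisms $x$ and $\bar x$, each of which labels a pair of opposite quadrants. We will always have $|x|=0$ and $|\bar x|=1$, and we speak of the degree of a quadrant or a corner accordingly.

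We use the standard description of $\Fuk(\Sigma,D)$; see \cite[Section 13]{SeidelBook}, \cite{Abouzaid}, \cite{Seidel}, \cite{AkahoJoyce}, and \cite{Mamaev} for a recent treatment.
\begin{enumerate}[label=(F\arabic*)]
\item For curves in general position, the products count immersed polygons with convex corners. A polygon $u$ is weighted by a sign, by the parallel transport along its boundary, and by $\prod_p s_p^{u\cdot p}$. If a curve carries a bounding cochain $\sum t_y\bar y$, a side on that curve may also turn at any number of corners $\bar y$, each turn contributing a factor $t_y$.
\item The complex $hom(X,X)$ is defined using push-offs. It has generators $e_i,\bar e_i$ of degrees $0,1$ for each component, and $x,\bar x$ for each node. Suppose that $X$ has no bounding cochain and bounds no bigon. Then $\mm_1=0$, and the $e_i$ are the identities of the components. The coefficient of a node $z$ in the product of two nodes $x,y$ counts the triangles on $X$ with corners $x,y,\bar z$ in the appropriate cyclic order, and this product has no other terms.
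\item An isotopy of $X$ through curves as above, for example to a push-off, does not change its isomorphism class.
\end{enumerate}
As $hom(X,X)$ lies in degrees $0$ and $1$, every element of degree $1$ solves the Maurer--Cartan equation, provided the sums defining the deformed products are finite.

If all $s_p\in k^\times$, there is a flat line bundle $E$ on $\Sigma\setminus D$ with monodromy $s_p$ around $p$, because $\Sigma$ has boundary. The weight $\prod s_p^{u\cdot p}$ is the holonomy of $E$ along $\partial u$. In this case we are therefore working in the ordinary category $\Fuk(\Sigma)$, with all local systems tensored by $E$.

We build the surface from the curve. Take a closed immersed curve $X$ in an oriented tubular neighborhood, and at each node declare one pair of opposite quadrants to have degree $0$ and the other degree $1$. Cap off some of the boundary circles with disks to obtain $\Sigma$, and let $D$ consist of the centers of these disks. A component of $\Sigma\setminus X$ is then either a disk, called a \emph{capped face}, or a collar of a boundary circle, called an \emph{open face}. A polygon on $X$ never enters an open face.

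\begin{definition}\label{diagram}
These data form a \emph{diagram} if
\begin{enumerate}[(a), nosep]
\item each capped face has exactly two corners of degree $0$;
\item whenever a linear combination of capped faces is bounded by a linear combination of components of $X$, the coefficients of the faces add up to zero;
\item each component of $X$ borders an open face.
\end{enumerate}
A diagram \emph{presents} an algebra $A$ if $\dim A=\#(\text{components})+\#(\text{nodes})$ and the following holds. For any holonomies of the form $\pm t^{m}$, $m\in\mathbb{Z}$, on the components, there are weights $s_p=\kappa_pt^{a_p}$, with $\kappa_p\in k^\times$ and $a_p\geq1$, such that $\End(X)\simeq A$ for all $t\in k^\times$.
\end{definition}

Conditions (a) and (b) make $X$ a graded exact curve. Indeed, choose a line field and gradings near the nodes that give the prescribed degrees, and twist the line field along each edge until the gradings at its ends match. By the index formula, (a) says that the line field extends over the caps. Next, give all capped faces the same area. By (b), we can add a closed form to $\lambda$ so that its integral over each component vanishes. Note also that a disjoint union of diagrams presents the product of their algebras.

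\subsection*{Joining the components}

Let $X$ be a diagram with components $X_1,\ldots,X_n$. For each $i<n$, attach a band to the boundary of the surface, going from an open face bordering $X_i$ to one bordering $X_{i+1}$. From now on $\Sigma$ denotes the enlarged surface. Push a finger of $X_i$ and a finger of $X_{i+1}$ into the band until they touch at a point $y_i$ of its cocore $\alpha_i$. Regard this point as a transverse crossing, and give degree $1$ to the two quadrants inside the fingers.

The result is a single immersed circle $L$, with $n-1$ more nodes than $X$. The fingers turn $X_i$ into a closed path $P_i$ in $L$, whose only corners are at $y_{i-1}$ and $y_i$ (when these exist). Together the $P_i$ run once through each edge of $L$. The two halves of $\alpha_i$ go from $y_i$ to $\partial\Sigma$ through the quadrants of degree $0$, so these quadrants lie in open faces.

\begin{center}
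\begin{tikzpicture}[scale=0.85]
  \foreach \a in {0,180} {
    \begin{scope}[rotate=\a]
      \fill[gray!25] (0,0) -- (0,2) -- plot[domain=0.125:2,samples=70] (\x,{0.25/\x}) -- (2,0) -- cycle;
      \draw[blue,thick] plot[domain=0.125:2,samples=70] (\x,{0.25/\x});
    \end{scope}}
  \draw[thick] (-2,0) -- (2,0);
  \draw[thick] (0,-2) -- (0,2);
  \draw[dashed] (-1.7,1.7) -- (1.7,-1.7);
  \fill (0,0) circle (2pt);
  \node at (0.65,-0.25) {\small $y_i$};
  \node at (2.25,0) {\small $L$};
  \node[blue] at (1,0.8) {\small $X_{i+1}$};
  \node[blue] at (-0.9,-0.8) {\small $X_i$};
  \node at (-1.1,1.55) {\small $\alpha_i$};
  \begin{scope}[xshift=5cm]
    \fill[gray!25] plot[domain=0:6,samples=70] (\x,{0.5*sin(60*\x)}) -- cycle;
    \draw[thick] (0,0) -- (6,0);
    \draw[blue,thick] plot[domain=0:6,samples=70] (\x,{0.5*sin(60*\x)});
    \draw[red,thick] (4.3,-1.2) -- (4.7,1.2);
    \fill (0,0) circle (2pt);
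    \fill (3,0) circle (2pt);
    \fill (6,0) circle (2pt);
    \node at (-0.3,0) {\small $d_i$};
    \node at (6.35,0) {\small $d_i$};
    \node at (3.1,0.3) {\small $c_i$};
    \node at (1.5,-0.35) {\small $P_i$};
    \node[blue] at (1.5,0.8) {\small $X_i$};
    \node[red] at (5.1,1.1) {\small $X'$};
  \end{scope}
\end{tikzpicture}
\end{center}

The capped faces have gained only corners of degree $1$, so we can grade $L$ as before. By (b), we can choose $\lambda$ with zero integral over each $P_i$. Then $L$ is exact and each $\bar y_i$ has action zero. Give $L$ the trivial local system and put
\[ \bb=t\,(\bar y_1+\cdots+\bar y_{n-1}). \]
The products deformed by $\bb$ are finite sums. Indeed, by Stokes' theorem, insertions of $\bb$ do not change the area of a polygon. On the other hand, the number of corners $\bar y_i$ minus the number of corners $y_i$ is the total multiplicity of the polygon in the two quadrants of degree $1$, and this is bounded in terms of the area.

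Rounding the corners of the $P_i$, which have degree $1$, recovers $X$ as a graded curve in $\Sigma$ disjoint from the $\alpha_i$. No polygon on $X$ meets an $\alpha_i$, so the bands do not affect $\End(X)$.

\begin{prop}\label{retract}
There are holonomies $h_i=\pm t^{m_i}$ on the $X_i$ such that, for all $t\in k^\times$ and all weights $s_p\in k^\times$, there exist degree $0$ morphisms $c:X\to(L,\bb)$ and $c':(L,\bb)\to X$ in the cohomology category with $c'c=\mathrm{id}_X$.
\end{prop}

\begin{proof}
Fix an exact copy $X'$ of $X$ near $L$, disjoint from the $\alpha_j$ and in general position with respect to $L$. We place $X$ itself much closer to $L$. Since $P_i$ has at most two corners, we can let $X_i$ run along one side of $P_i$ from a point $c_i$ to a point $d_i$ and return along the other side, rounding each corner on its inside. Then $X_i$ and $P_i$ bound two thin immersed strips from $c_i$ to $d_i$, which miss $D$. We make their areas equal, so that $X$ is exact, and we name the ends so that $c_i\in hom^0(X,L)$ and $d_i\in hom^1(X,L)$. The curve $X'$ crosses the strips in disjoint short arcs, and these arcs give a bijection between $L\cap X'$ and $X\cap X'$.

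Consider a polygon contributing to $\mm_1^\bb(c_i)$, or to $\mm_2^\bb(a,c_i)$ with $a\in hom(L,X')$. Each half of $\alpha_j\setminus\{y_j\}$ reaches $\partial\Sigma$ without meeting $L$, $X$ or $X'$, so the polygon misses it. Hence the side on $L$ cannot go straight through $y_j$. It must turn there, and so it follows $P_i$.

The corner at $c_i$ is the tip of one of the two strips. Sweep this strip by short transverse segments, starting from the tip, and include among them the arcs in which branches of $L$, $X$ and $X'$ cross it. The polygon is immersed with convex corners, so the segments lift to its domain until we reach $d_i$ or a segment lies on its boundary. At that moment the whole polygon has been swept out. In the second case both ends of the last segment are corners. This is allowed only if the segment lies on $X'$, since $X$ has no bounding cochain and $\bb$ is supported at the $y_j$. Thus \emph{the polygon is a whole strip, or the part of a strip between $c_i$ and an arc of $X'$.}

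The two whole strips give
\[ \mm_1^\bb(c_i)=(\pm t^{m}h'\pm t^{m'}h'')\,d_i, \]
where $m,m'$ count the corners of $P_i$ in the two strips, and $h',h''$ are the parallel transports along the two arcs of $X_i$. The holonomy of $X_i$ is the ratio of $h'$ and $h''$, so the two terms cancel for a holonomy of the form $\pm t^{m_i}$. Give $X$ and $X'$ these holonomies. Then $c=\sum c_i$ is closed.

The partial strips show that the chain map
\[ \mm_2^\bb(\,\cdot\,,c):hom((L,\bb),X')\longrightarrow hom(X,X') \]
sends each point of $L\cap X'$ to a non-zero multiple of its partner in $X\cap X'$. So it is bijective. By (F3) there is an isomorphism $X\to X'$, and we conclude that it factors through $c$. Therefore $c$ has a left inverse.
\end{proof}

\begin{prop}\label{family}
If a diagram presents $A$, then the conclusion of Theorem \ref{main} holds for $A$.
\end{prop}

\begin{proof}
Let $r=\dim A$. Form $(L,\bb)$ as above, take the holonomies from Proposition \ref{retract}, and then choose weights as in Definition \ref{diagram}. The curve $L$ has $r-1$ nodes, so $hom^0(L,L)$ is free of rank $r$ over $k[t]$. For $t\neq0$, the map $f\mapsto cfc'$ is linear, multiplicative and injective:
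\[ A\simeq\End(X)\hookrightarrow\End(L,\bb)=\ker\big(\mm_1^\bb:hom^0(L,L)\to hom^1(L,L)\big). \]
Both $A$ and $hom^0(L,L)$ have dimension $r$. Hence this map is an isomorphism of algebras and $\mm_1^\bb=0$. As this holds for all $t\neq0$, we have $\mm_1^\bb=0$ over $k[t]$. Tensoring with $E$ turns each of these fibers into an endomorphism algebra in $\Fuk(\Sigma)$.

At $t=0$, both $\bb$ and the weights vanish. The curve $L$ bounds no polygon in $\Sigma\setminus D$, so by (F2) any two nodes have product zero. Thus the fiber at $0$ is $A_\bullet$.
\end{proof}

It remains to present the algebras in Proposition \ref{list}. In each of the four cases, conditions (a)--(c) are visible from the description. The pictures show the last three.

\begin{center}
\begin{tikzpicture}
  \begin{scope}[xshift=-6cm]
    \fill[gray!25] plot[domain=0:3,samples=60] (\x,{0.6*sin(120*\x)}) -- cycle;
    \fill[gray!25] plot[domain=0:3,samples=60] (\x,{-0.6*sin(120*\x)}) -- cycle;
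    \draw[gray] (0,-1.3) rectangle (3,1.3);
    \draw[thick] plot[domain=0:3,samples=60] (\x,{0.6*sin(120*\x)});
    \draw[thick] plot[domain=0:3,samples=60] (\x,{-0.6*sin(120*\x)});
    \node at (0.75,0) {\small $s_1$};
    \node at (2.25,0) {\small $s_2$};
    \node at (0.75,0.9) {\small $X_1$};
    \node at (0.75,-0.9) {\small $X_2$};
  \end{scope}
  \begin{scope}[yshift=-1.35cm,xscale=0.75,yscale=0.24]
    \draw[gray] (-2.5,-1) rectangle (2.5,12.25);
    \begin{scope}
      \clip (-2.5,-1) rectangle (2.5,12.25);
      \foreach \a in {-3,...,3}
        \draw[thick] plot[domain=-3.5:3.5,samples=50] ({\x+2*\a},{(\x)*(\x)});
    \end{scope}
    \node at (0,1.6) {\scriptsize $F_2$};
    \node at (1,4.5) {\scriptsize $F_3$};
    \node at (1,-0.2) {\scriptsize $x_1$};
    \node at (0,6.2) {\scriptsize $x_2$};
    \node at (1.45,9) {\scriptsize $x_3$};
  \end{scope}
  \begin{scope}[xshift=4.4cm,yshift=0.2cm,scale=0.55]
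    \draw[thick,samples=200,smooth,domain=0:360]
      plot ({sin(\x)+2*sin(2*\x)},{cos(\x)-2*cos(2*\x)});
    \node at (0,0) {\small $T$};
    \node at (2.5,-2.2) {\small $T'$};
    \node at (-1.75,-1.1) {\small $x$};
    \node at (1.75,-1.1) {\small $y$};
    \node at (0,2.05) {\small $z$};
  \end{scope}
\end{tikzpicture}
\end{center}

\subsection*{Plumbed circles: $kQ/Q_{\geq2}$}

Take a circle for each vertex of $Q$. For each arrow, let the circles of its source and target cross at a new node, and assign degrees so that the morphism of degree $0$ goes in the direction of the arrow. A loop gives a self-crossing. Cap no faces. There are no polygons, so (F2) gives $\End(X)\simeq kQ/Q_{\geq2}$.

\subsection*{Two parallel circles: $M_2(k)$}

Let $X_1,X_2$ be the graphs of $\pm\sin u$ in a cylinder. Give degree $0$ to the left and right quadrants at the two nodes, and cap the two bigons, with weights $s_1,s_2$. The bigons have equal area, so $X_1$ and $X_2$ are Hamiltonian isotopic in $\Sigma$. Their gradings agree, since $hom(X_1,X_2)$ lies in degrees $0$ and $1$.

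The cycle $X_1-X_2$ bounds the difference of the bigons, so tensoring with $E$ multiplies the ratio of the two holonomies by $(s_1/s_2)^{\pm1}$. We can therefore choose $s_1,s_2$ of the form $\pm t^a$, $a\geq1$, so that the two branes match under the isotopy. By (F3) applied in $\Fuk(\Sigma)$, they are then isomorphic for all $t\neq0$. As $\End(X_1)=k$, we get $\End(X)\simeq M_2(k)$.

\subsection*{A parabola: $k[x]/(x^m)$ and the rest of case (3)}

Let $m\geq3$ and $\rho=m-\frac12$. Draw the parabola $v=u^2$, $|u|\leq\rho$, in the cylinder $(\mathbb{R}/2\mathbb{Z})\times[-1,\rho^2]$, and close it up through a band attached to the top boundary. For $1\leq j\leq m-1$ there is a node $x_j$ at height $j^2$. Give degree $0$ to its left and right quadrants. The capped faces are the disks $F_2,\ldots,F_{m-1}$, where $F_j$ lies directly below $x_j$, and each has weight $t$. Condition (b) holds because no capped face borders the edge through the band.

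Every polygon lies in the cylinder, and so lifts to its universal cover. There the curve lifts to the arcs $\ell_a:v=(u-2a)^2$ for $a\in\mathbb{Z}$. The arcs $\ell_a$ and $\ell_{a+j}$ cross over $x_j$ for $1\leq j<m$, and are disjoint for $j\geq m$. The change of coordinates $(u,v)\mapsto(u,v-u^2)$ makes all the $\ell_a$ straight, as in the usual computation of wrapped Floer cohomology on a cylinder (cf.\ \cite{Auroux}).

Hence there are no bigons. Up to translation, the triangles are those bounded by $\ell_0,\ell_i,\ell_{i+j}$, one for each ordered pair $i,j\geq1$ with $i+j<m$. The corners of this triangle, from left to right, are $x_i,\bar x_{i+j},x_j$. By (F2), for $t\neq0$ the product $x_ix_j$ is a non-zero multiple of $x_{i+j}$ if $i+j<m$, and is zero otherwise. Thus $\End(X)\simeq k[x]/(x^m)$.

If $m=4$ and we leave $F_3$ open, the only remaining triangle is $F_2$. Then $x_1^2$ is the only non-zero product of nodes, and $\End(X)\simeq k[x,y]/(x^3,xy,y^2)$ with $x=x_1$ and $y=x_3$. Finally, $k\times k[x]/(x^3)$ is presented by the disjoint union of an embedded circle and the diagram with $m=3$.

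\subsection*{The trefoil: $A_q$}

The trefoil curve, with nodes $x,y,z$, cuts the sphere into three bigons and two triangles $T,T'$. At each node, $T$ and $T'$ occupy opposite quadrants. Give these quadrants degree $0$ at $x$ and $y$, and degree $1$ at $z$. Cap $T$ and $T'$, with weights $s$ and $s'$, and leave the bigons open. The curve bounds $T-T'$, in accordance with (b).

Every edge borders an open face, so $T$ and $T'$ are the only polygons. Their corners occur in opposite cyclic orders. After exchanging the names $x,y$ if necessary, the only non-zero products of nodes are therefore
\[ xy=\pm t^{m}s\,z,\qquad yx=\pm t^{m'}s'z, \]
where the powers of $t$ come from the local system. For $q\neq0$, choose $s,s'$ so that $xy=q\,yx$. For $q=0$, leave $T$ open. In both cases $\End(X)\simeq A_q$ for all $t\neq0$.

\medskip
Every algebra in Proposition \ref{list} is thus presented by a diagram, and Proposition \ref{family} completes the proof of Theorem \ref{main}. \qed

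\section{Further remarks}

The bound $r\leq4$ was used only in Proposition \ref{list}. Taking disjoint unions of diagrams, we see that the conclusion of Theorem \ref{main} holds for every finite product of the algebras presented above. This includes $k[x]/(f)$ for every non-constant polynomial $f$. No assumption on the characteristic was made, and no orbifold points were needed.

If both fingers in the diagram for $M_2(k)$ start from the same bigon, then $L$ lies on a torus and its faces have $2$, $4$ and $6$ corners. This is the curve with Gauss word $1^+2^+3^+1^-2^-3^-$ from \cite{LekiliTevelev} and \cite{Lekili}. The equation $s_1+s_2t_2^2=0$ found for it in \cite{Lekili} corresponds to our condition that the two parallel circles be isomorphic.

We have not settled the question, raised in \cite{Lekili}, of whether $J$ can be realized. By Proposition \ref{family}, a diagram presenting $J$ would give a positive answer.

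\end{document}
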